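\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert_{\infty}}

\begin{document}
\title{Stable Matching with Peer-Dependent Preferences:\\
A Short Existence Proof by Overbooking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Leshno's theorem that a continuum economy
with diverse peer-dependent preferences has a stable matching. Each college
makes as many offers as it has seats, plus as many as it expects to be
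declined. Brouwer's theorem provides a correct forecast of declines and of peer
composition, and stability follows by subtracting declines from offers. The
same rule gives an elementary proof of Leshno's companion theorem on
approximate stability in large sampled economies. Both results are proved under
their original assumptions.
\end{abstract}

\section{Introduction}

\begin{quote}
\small ``\dots\ in order for a college to receive $q$ acceptances, it will
generally have to offer to admit more than $q$ applicants.''
\par\hfill -- \citet{GS}
\end{quote}

Families choosing a school care about who else will attend it
\citep{Rothstein,APSW}. In a finite market, such preferences can leave no
matching stable. \citet{Leshno} shows that existence is restored in a continuum
economy under one condition, \emph{diversity of preferences}: when the
composition of the colleges changes slightly, few students reorder them.
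Individual preferences may be discontinuous.

Leshno's proof treats capacities and peer effects as two problems. Admission
cutoffs must clear the market, and expectations about peers must be correct. A
characterization lemma ties these two conditions to stability. Cutoffs are then
adjusted by a rule with two branches, multiplicative under excess supply and
additive under excess demand. Applying Brouwer's theorem requires checking,
branch by branch, that the rule keeps cutoffs in range and that its fixed
points clear the market.

We show that correct expectations are enough. Let a college with capacity $q_c$
forecast that a mass $d_c$ of students will turn it down, and let it make
offers to its top $q_c+d_c$ students. If the forecast is right, the college
either fills exactly or has made an offer to everyone. The mass of students who
decline is just one more statistic of students' choices, like the total test
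score of an entering class. We therefore apply Brouwer's theorem to the map
that sends forecast statistics to realized statistics.

Every coordinate of this map is an average over students, so it stays in range
automatically. There is no market-clearing condition to impose, no adjustment
rule to design, and no characterization lemma. Two ingredients of Leshno's
proof remain: the estimate that turns diversity into continuity, and Brouwer's
theorem. The first is where the hypothesis is used. The second cannot be
replaced by a weaker principle, because the existence theorem implies it.

The rule also simplifies the analysis of finite markets. Leshno's proof that
large sampled economies have approximately stable matchings uses the lattice
theorem, the rural hospital theorem, rejection chains in an auxiliary economy,
and the Vapnik--Chervonenkis theorem. We need none of these. With rankings held
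fixed, overbooking is monotone, so it suffices to control sampled demand at two
cutoff vectors. The law of large numbers does this.

\subsubsection*{Related literature}

The model and both theorems are due to \citet{Leshno}, who builds on the cutoff
framework of \citet{AL}. His proofs are the shortest earlier ones that we know,
and our contribution is only to the proofs. \citet{Cox} establish existence in
a related model in which students care about their ability relative to their
peers. \citet{CKK}, \citet{GK} and \citet{CL} prove existence in large markets
with complementarities or externalities under continuity assumptions on choices
or preferences.

Describing stable matchings as fixed points of offers and rejections goes back
to \citet{Adachi}, \citet{Fleiner} and \citet{HM}; \citet{Arnosti} gives a
version that covers continuum markets. Those arguments rest on monotonicity,
which peer effects destroy. Our map can be viewed as a version of theirs that
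records only the mass of each college's declined offers. Seeking a fixed point
in the space of population averages follows the treatment of large games by
\citet{Rath}. Section \ref{sec:existence} notes a connection with the normal
maps of \citet{Robinson}.

In the finite market we use college-proposing deferred acceptance \citep{GS},
started from a chosen vector of cutoffs. We also use the classical fact that a
nonsingular M-matrix has a nonnegative inverse \citep{BP}, and we prove the
case that we need.

\subsubsection*{Organization of the Paper}

Section \ref{sec:model} recalls the model. Section \ref{sec:existence} proves
the existence theorem and shows that it implies Brouwer's theorem. Section
\ref{sec:finite} turns to sampled economies, and Section \ref{sec:conclusion}
concludes. Appendix \ref{sec:proofs} contains the proof for sampled economies.

\section{Matching with Peer-Dependent Preferences}\label{sec:model}

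An economy has a set $\C$ of $J$ colleges with capacities $q_c>0$, and a
probability measure $\eta$ on student types
$\theta=(\chi^\theta,\gamma^\theta,r^\theta)$. The attributes $\chi^\theta$ lie
in a compact convex set $\X\subset\mathbb{R}^L$ that contains $0$. The
parameter $\gamma^\theta$ determines the student's preferences, and
$r_c^\theta\in[0,1]$ is her priority at college $c$, with higher values
preferred. As in \citet{Leshno}, ties in priority have measure zero and
priorities are expressed as percentiles. Thus each $r_c^\theta$ is uniformly
distributed on $[0,1]$; the joint distribution of types is otherwise
unrestricted.\footnote{Raw scores with a continuous distribution function $G_c$
are converted to percentiles by applying $G_c$. Since $G_c(r)<G_c(r')$ implies
$r<r'$, the matching constructed below is also stable for the raw scores.}

A matching $\mu$ assigns each type, measurably, to a college or to $\phi$
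(unmatched). We write $\mu(c)$ for the set of students assigned to $c$. The
\emph{matching statistics} $\sigma(\mu)=(\sigma_c(\mu))_{c\in\C}$ are
\[
\sigma_c(\mu)=\int \chi^\theta\,\mathbf{1}\{\mu(\theta)=c\}\,d\eta .
\]
The integrand takes values in $\X$, so $\sigma(\mu)\in\X^\C$.

At statistics $s\in\X^\C$, student $\theta$ obtains utility $u^\theta(c;s)$
from college $c$. Utility is measurable in $\theta$ and may depend on $s$ in
any way. Breaking ties by a fixed rule gives a strict ranking
$\succ^{\theta|s}$ of the colleges, and $\phi$ is ranked last.

\begin{defn}\label{def:stable}
Let $s=\sigma(\mu)$. The pair $(\theta,c)$ \emph{blocks} $\mu$ if
$c\succ^{\theta|s}\mu(\theta)$ and, in addition, $\eta(\mu(c))<q_c$ or
$r_c^\theta>r_c^{\theta'}$ for some $\theta'\in\mu(c)$. The matching is
\emph{stable} if no pair blocks it and $\eta(\mu(c))\le q_c$ for every $c$.
\end{defn}

\begin{assumption}[Diversity of preferences]\label{ass:div}
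For every $s\in\X^\C$,
\[
\eta\bigl(\{\theta\mid\ \succ^{\theta|s'}\,\neq\ \succ^{\theta|s}\}\bigr)\to0
\quad\text{as } s'\to s .
\]
\end{assumption}

\section{Existence of Stable Matchings}\label{sec:existence}

The following is the main result of \citet[Theorem 1]{Leshno}. The only outside
result in our proof is Brouwer's theorem: a continuous map from a nonempty
compact convex subset of Euclidean space to itself has a fixed point.

\begin{thm}\label{thm:exist}
Every economy that satisfies diversity of preferences has a stable matching.
\end{thm}

\begin{proof}
Given a forecast $(d,s)\in K=[0,1]^\C\times\X^\C$, let college $c$ make an
offer to each student with $r_c^\theta\ge 1-q_c-d_c$. Each student accepts her
best offer under $\succ^{\theta|s}$, if she has any, and declines the others.
Let $\mu$ be the resulting matching and $R_c$ the mass of students who decline
an offer from $c$. Define $\Phi:K\to K$ by $\Phi(d,s)=(R,\sigma(\mu))$.

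A student receives the same offers and makes the same choice under $(d',s')$ as
under $(d,s)$, unless her ranking changes or one of her priorities lies between
the two thresholds. These exceptions have mass at most
\[
\eta\bigl(\{\theta\mid\ \succ^{\theta|s'}\,\neq\ \succ^{\theta|s}\}\bigr)
+\sum_c|d'_c-d_c| ,
\]
which tends to $0$ as $(d',s')\to(d,s)$. Each coordinate of $\Phi$ is the
integral of a uniformly bounded function that changes only for these students.
So $\Phi$ is continuous, and it has a fixed point $(d,s)$.

At the fixed point $s=\sigma(\mu)$, and enrollment is offers minus declines:
\begin{equation}\label{eq:count}
\eta(\mu(c))=\min\{q_c+d_c,\,1\}-d_c\le q_c .
\end{equation}
If $c\succ^{\theta|s}\mu(\theta)$, then $\theta$ has no offer from $c$, so
$0\le r_c^\theta<1-q_c-d_c$. Hence $c$ is full by \eqref{eq:count}, and every
student at $c$ has higher priority than $\theta$. No pair blocks $\mu$.
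\end{proof}

\begin{rem*}
The proof also meets the side conventions of \citet{Leshno}. The matching is
right continuous in the sense of \citet{AL}: among students with a given
ranking, those who prefer $c$ to their assignment are described by the strict
inequalities $r_j^\theta<1-q_j-d_j$, for $j=c$ and for all $j$ ranked above
$c$, and so form an open set of priorities. Moreover, the argument applies
verbatim to any $\X^\C$-valued statistics with
$\norm{\sigma(\mu)-\sigma(\mu')}\le M\,\eta(\{\mu\neq\mu'\})$ for a constant
$M$.\footnote{For the integral statistics of Section \ref{sec:model}, it is
also enough to impose Assumption \ref{ass:div} on the set $S$ of values that
$\sigma$ attains. By \citet{DWW}, for finitely many finite atomless signed
measures $\nu_\ell$, the arrays $(\nu_\ell(A_j))_{\ell,j}$ obtained from
measurable partitions $(A_1,\dots,A_k)$ form a compact convex set. Hence $S$ is
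compact and convex, and can replace $\X^\C$ in $K$.}
\end{rem*}

To compare with price adjustment, write $p_c=1-q_c-d_c$ for the threshold.
Then $\Phi$ replaces $p_c$ by $\max\{p_c,0\}+\eta(\mu(c))-q_c$. At a fixed
point, a positive threshold is an admission cutoff and a negative threshold
counts empty seats. Letting one variable play both roles is the device behind
the normal maps of \citet{Robinson}, and it is why no case distinction is
needed.

\subsection{The role of the fixed-point theorem}

Without peer effects, existence follows from monotonicity alone. The next
example, in the spirit of \citet{Uzawa}, shows that Theorem \ref{thm:exist} is
as strong as Brouwer's theorem for cubes.

\begin{example}\label{ex:brouwer}
Let $f:[0,1]^L\to[0,1]^L$ be continuous, and extend it to $\X=[0,L]^L$ by
truncating each argument at $1$. There are two colleges, each of capacity $2$,
and $L$ groups of students, each of mass $1/L$. The attribute vector of group
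$\ell$ is $L$ times the $\ell$th unit vector, so the $\ell$th coordinate of
$\sigma_{c_1}(\mu)$ is the fraction of that group at $c_1$. Within each group a
parameter $z^\theta$ is uniform on $[0,1]$. A student in group $\ell$ ranks
$c_1$ first exactly when $z^\theta<f_\ell(s_{c_1})$.
\end{example}

Moving from $s$ to $s'$ changes the rankings of a mass of at most
$\norm{f(s_{c_1})-f(s'_{c_1})}$, so preferences are diverse. Neither college
can fill, so a stable matching gives every student her first choice. Its
statistics therefore satisfy $s_{c_1}=f(s_{c_1})$.

\section{Approximate Stability in Sampled Economies}\label{sec:finite}

Given cutoffs $P\in[0,1]^\C$, say that $\theta$ has an offer from $c$ if
$r_c^\theta\ge P_c$. Let $D^\theta(P,s)$ be her best offer under
$\succ^{\theta|s}$, or $\phi$ if she has none, and let $D_c(P,s)$ be the mass
of students with $D^\theta(P,s)=c$.

\begin{defn}
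Cutoffs $P$ \emph{clear the market} at $s$ if $D_c(P,s)\le q_c$ for every $c$,
with equality whenever $P_c>0$. The pair $(P,s)$ is \emph{rational expectations
and market clearing} if, in addition, the matching
$\theta\mapsto D^\theta(P,s)$ has statistics $s$.
\end{defn}

By \eqref{eq:count}, each fixed point of $\Phi$ gives such a pair, with
$P_c=\max\{1-q_c-d_c,0\}$.

The sampled economy $F^n$ consists of $n$ independent draws from $\eta$, with
empirical measure $\eta^n$ and capacities $q_c^n=\lfloor nq_c\rfloor/n$. Its
statistics $\sigma^n$ and its blocking pairs are defined as before, using
$\eta^n$, $q^n$ and the sampled students.

\begin{defn}
A matching $\mu$ of $F^n$ with statistics $s=\sigma^n(\mu)$ is
\emph{$\varepsilon$-stable} if it respects the capacities $q^n$ and every
blocking pair $(\theta,c)$ has
$u^\theta(c;s)-u^\theta(\mu(\theta);s)<\varepsilon$.
\end{defn}

The next result is Theorem 2 of \citet{Leshno}. Differentiability is meant
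relative to the cube $[0,1]^\C$, so cutoffs equal to zero are allowed.

\begin{thm}\label{thm:sample}
Let $(P^*,s^*)$ be rational expectations and market clearing. Suppose that
$D(\cdot,s^*)$ is differentiable at $P^*$ with an invertible derivative, and
that for some $\alpha>0$,
\begin{equation}\label{eq:smooth}
|u^\theta(c;s)-u^\theta(c;s^*)|\le\alpha\norm{s-s^*}
\quad\text{for all }\theta,c,s.
\end{equation}
Fix $\varepsilon>0$. With probability tending to one as $n\to\infty$, there are
cutoffs $P$ such that $\mu^n(\theta)=D^\theta(P,s^*)$ is an
$\varepsilon$-stable matching of $F^n$ and
\[
\norm{P-P^*}<\varepsilon,\qquad
\norm{\sigma^n(\mu^n)-s^*}<\frac{\varepsilon}{2\alpha}.
\]
\end{thm}

Like Leshno, we hold rankings fixed at $s^*$. Invertibility provides cutoffs
just above $P^*$ at which every college has spare seats, and cutoffs just below
$P^*$ at which every selective college is overfull. These finitely many strict
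inequalities survive sampling. The overbooking rule, iterated from the upper
cutoffs, cannot pass the lower ones, so it stops at market-clearing cutoffs in
between.

\section{Conclusion}\label{sec:conclusion}

A college that correctly anticipates how many of its offers will be declined
can meet its capacity without any further adjustment. Capacity constraints can
therefore be handled in the same way as peer effects, by asking that a forecast
be correct. In the continuum this reduces existence to the continuity of one
average. In a finite sample, the same count of offers and declines locates
market-clearing cutoffs near those of the continuum.

\appendix

\section{Omitted Proof}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Students choose according to $\succ^{\theta|s^*}$ throughout. Write $D(P)$ for
$D(P,s^*)$, and $D^n(P)$ for the same demand measured by $\eta^n$. Almost
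surely the sampled students have distinct priorities at each college, and we
assume that they do.

\paragraph*{Claim 1:}
\emph{For every $\delta>0$ there are cutoffs $P^-\le P^*\le P^+$ with
$\norm{P^+-P^-}<\delta$ such that}
\begin{equation}\label{eq:bracket}
D_c(P^+)<q_c\ \text{ for all } c,\qquad
D_c(P^-)>q_c\ \text{ whenever } P_c^->0 .
\end{equation}

A cutoff of $1$ gives zero demand, so market clearing implies $P_j^*<1$ for all
$j$. Let $A=-\partial_PD(P^*)$. When the cutoff of college $j$ alone is raised,
the only students whose choice changes are those who leave $j$. Total demand
for a set $N$ of colleges therefore weakly falls if $j\in N$, and weakly rises
otherwise:
\begin{equation}\label{eq:signs}
\sum_{c\in N}A_{cj}\ge0\ \text{ if } j\in N,\qquad
\sum_{c\in N}A_{cj}\le0\ \text{ if } j\notin N .
\end{equation}
Let $v$ solve $Av=(1,\dots,1)$, and take $N=\{c\mid v_c<0\}$. Summing the
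equations indexed by $N$ gives
$|N|=\sum_j\bigl(\sum_{c\in N}A_{cj}\bigr)v_j\le0$. Hence $v\ge0$.

Let $w_j=v_j$ if $P_j^*>0$, and $w_j=0$ otherwise. The off-diagonal entries of
$A$ are nonpositive by \eqref{eq:signs}, so $(Aw)_c\ge(Av)_c=1$ whenever
$P_c^*>0$. For small $t>0$, the vectors $P^+=P^*+tv$ and $P^-=P^*-tw$ lie in
the cube, and $D_c(P^+)\le q_c-t+o(t)$ for all $c$. If $P_c^->0$, then
$P_c^*>0$ and $D_c(P^*)=q_c$, so $D_c(P^-)\ge q_c+t+o(t)$. Taking $t$ small
proves the claim.

\paragraph*{Claim 2:}
\emph{If $P^-\le P^+$ satisfy \eqref{eq:bracket} with $D^n,q^n$ in place of
$D,q$, then some $P$ with $P^-\le P\le P^+$ clears the market in $F^n$.}

\medskip
College $c$ has $m_c=nq_c^n$ seats, and $m_c\ge1$ by the first inequality in
\eqref{eq:bracket}. Let $\rho_c(P)$ be the number of sampled students who
decline its offer at $P$, so that it makes $nD_c^n(P)+\rho_c(P)$ offers. Define
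$T_c(P)$ to be the $(m_c+\rho_c(P))$th highest sampled priority at $c$, or $0$
if $m_c+\rho_c(P)>n$. A student who declines $c$ holds offers from $c$ and from
a better college, and she keeps both when cutoffs fall. Hence $\rho$ is weakly
decreasing in $P$, and $T$ is weakly increasing.

At $P^+$, college $c$ makes fewer than $m_c+\rho_c(P^+)$ offers, so
$T_c(P^+)\le P_c^+$. At $P^-$, either $P_c^-=0$ or it makes more than
$m_c+\rho_c(P^-)$ offers, so $T_c(P^-)\ge P_c^-$. The sequence
$P^+,T(P^+),T(T(P^+)),\dots$ therefore decreases and stays weakly above $P^-$.
Since $T$ takes finitely many values, the sequence reaches a fixed point $P$.

If $m_c+\rho_c(P)\le n$, college $c$ makes exactly $m_c+\rho_c(P)$ offers at
$P$ and enrolls $m_c$ students. Otherwise $P_c=0$, and it enrolls
$n-\rho_c(P)<m_c$. This proves the claim.

\paragraph*{Completing the proof.}
Let $M=\max_{\chi\in\X}\norm{\chi}$. Choose $\delta\in(0,\varepsilon)$ with
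$MJ\delta<\varepsilon/(2\alpha)$, and take $P^\pm$ from Claim 1. The set
\[
W=\{\theta\mid P_c^-\le r_c^\theta<P_c^+\text{ for some }c\}
\]
has $\eta(W)\le J\delta$. Let $\mu^*(\theta)=D^\theta(P^*,s^*)$. By the law of
large numbers, $D^n(P^\pm)$, $\eta^n(W)$ and $\sigma^n(\mu^*)$ converge in
probability to $D(P^\pm)$, $\eta(W)$ and $s^*$. Also $q^n\to q$. So, with
probability tending to one, the hypothesis of Claim 2 holds and
\begin{equation}\label{eq:close}
M\eta^n(W)+\norm{\sigma^n(\mu^*)-s^*}<\frac{\varepsilon}{2\alpha}.
\end{equation}
On this event take $P$ from Claim 2, and let $\mu^n(\theta)=D^\theta(P,s^*)$
and $s^n=\sigma^n(\mu^n)$. Then $\mu^n$ respects capacities and
$\norm{P-P^*}<\varepsilon$. Students outside $W$ have the same offers at $P$ as
at $P^*$, so $\norm{s^n-\sigma^n(\mu^*)}\le M\eta^n(W)$. With \eqref{eq:close},
this gives $\norm{s^n-s^*}<\varepsilon/(2\alpha)$.

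Finally, suppose that $(\theta,c)$ blocks $\mu^n$. Either $c$ has an empty
seat, in which case $P_c=0$, or $\theta$ outranks a student enrolled at $c$. In
both cases $\theta$ has an offer from $c$. So $\mu^n(\theta)$ is a college with
$u^\theta(\mu^n(\theta);s^*)\ge u^\theta(c;s^*)$, and \eqref{eq:smooth} yields
\[
u^\theta(c;s^n)-u^\theta(\mu^n(\theta);s^n)\le2\alpha\norm{s^n-s^*}<\varepsilon .
\qedhere
\]
\end{proof}

\end{document}
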